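\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\bA{{\mathbb A}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fo{{\mathfrak o}}
\def\fp{{\mathfrak p}}
\def\rH{{\mathrm H}}
\def\rN{{\mathrm N}}
\def\sH{{\mathsf H}}
\def\Pic{\mathrm{Pic}}
\def\ord{\mathrm{ord}}

\title[A simpler almost Fano counterexample]{A simpler counterexample to Manin's Conjecture for almost Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann and Tanimoto showed that over every number field the thin set version of Manin's Conjecture fails for some smooth rational threefold with big anticanonical divisor. We give a short proof of their theorem. Our threefold is a $\bP^1$-bundle over the blow-up of $\bP^1 \times \bP^1$ at nine explicit points, and we escape from thin sets by means of the Chinese Remainder Theorem.
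\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth Fano variety over a number field $k$ with $X(k) \neq \emptyset$. Manin's Conjecture, which goes back to \cite{FMT89} and \cite{BM90}, asserts that the number of rational points of anticanonical height at most $B$ is asymptotic to a constant multiple of $B(\log B)^{\rho(X)-1}$ once an exceptional set has been discarded. Peyre \cite{Peyre03} suggested that the exceptional set should be allowed to be any thin set. He also introduced a wider class of varieties for which the prediction makes sense.

\begin{defi}
A smooth projective geometrically integral variety $X$ is almost Fano if $-K_X$ is big, the groups $\rH^1(X,\cO_X)$ and $\rH^2(X,\cO_X)$ vanish, and $\Pic(X_{\overline k})$ has no torsion.
\end{defi}

Lehmann, Sengupta, and Tanimoto \cite[Section 5.1]{LST22} observed that a $\bP^1$-bundle over a rational elliptic surface can be almost Fano and yet contain infinitely many surfaces with too many rational points, namely the preimages of the $(-1)$-curves. To contradict the conjecture one needs a base surface for which these points do not form a thin set. Lehmann and Tanimoto recently found such a surface and deduced the following result. The purpose of this paper is to give a simpler proof.

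\begin{theo}[{\cite[Theorem 1.2]{LT26}}] \label{theo:main}
Over any number field $k$ there exists a smooth projective rational threefold $X$ with $-K_X$ big which has the following property. If $Z \subset X(k)$ is thin, then there are $\mathsf C > 0$ and $\epsilon > 0$ such that
\[
\#\{\, P \in X(k) \setminus Z \mid \sH_{-K_X}(P) \leq B \,\} > \mathsf C B^{1+\epsilon}
\]
for all sufficiently large $B$.
\end{theo}

The base surface in \cite{LT26} is a quotient of a Kummer surface. Its covers are analyzed using infinitely many elliptic fibrations, a computation of a fundamental group, and the Hilbert irreducibility theorem for abelian varieties of \cite{CDJLZ22}. Points are then counted using Manin's Conjecture for toric varieties and an equidistribution theorem of Santens.

We keep the $\bP^1$-bundle construction of \cite{LST22, LT26} and the plan of counting points above a $(-1)$-curve, but we change the surface and need none of the tools just listed. Our surface $S$ is the blow-up of $\bP^1 \times \bP^1$ at
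\[
\pm(1,2), \quad \pm(2,1), \quad \pm(3,4), \quad \pm(4,3), \quad (0,1).
\]
The blow-up of the first eight points has an automorphism $\tau$ which sends $(n,n+1)$ to $(n+1,n+2)$. Thus $\tau^{-n}$ moves the line $x = n$ to a curve through the ninth point, and we obtain a $(-1)$-curve $C_n$ on $S$. To make $C_n$ pass through a given point $(a,b)$ modulo $m$, it is enough that $n \equiv a \pmod m$ and that $\tau^n$ fixes $(a,b)$ modulo $m$. For suitable $m$ these are two congruences on $n$ with coprime moduli. Since every thin set omits a congruence class, what remains is to count lattice points in a box.

The only fact about thin sets that we quote is Serre's bound for their reductions modulo primes, which is also used in \cite{LT26}. The map $\tau$ is an instance of the QRT maps of \cite{QRT88}; see \cite{Duistermaat10} for their geometry. Pencils of conics on rational elliptic surfaces were used to produce non-thin sets in \cite{LS22}, and the periodicity of a translation modulo primes is exploited in the work on Hilbert irreducibility in \cite{Zannier10, CDJLZ22}.

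\section{Preliminaries}

We fix a number field $k$ of degree $d$ with ring of integers $\fo_k$. For $\alpha, \beta \in k$ and a positive integer $m$, we write $\alpha \equiv \beta \pmod m$ if $\ord_\fp(\alpha - \beta) \geq \ord_\fp(m)$ for every prime $\fp$ dividing $m$. Congruences between tuples are taken coordinatewise. Projective bundles parametrize quotients.

\subsection{Heights}

Let $\sigma$ range over the $d$ embeddings of $k$ in $\mathbb C$. Then $\|u\| = \max_\sigma |\sigma(u)|$ extends to a norm on the $d$-dimensional real vector space $k \otimes_{\bQ} \mathbb R$, in which $\fo_k$ is a lattice. If $u_0, \dots, u_N \in \fo_k$ generate the non-zero ideal $\fa$, the standard height is
\[
\sH(u_0 : \dots : u_N) = \frac{1}{\rN\fa} \prod_\sigma \max_i |\sigma(u_i)|.
\]
The height $\sH_D$ attached to a divisor $D$ is well defined, multiplicative in $D$, and compatible with pullback, all up to bounded factors. Such factors do not affect Theorem~\ref{theo:main}.

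The next lemma is a weak form of a standard count. For $k = \bQ$ it follows from the fact that a positive proportion of the pairs in a primitive congruence class are coprime.

\begin{lemm} \label{lemm:pairs}
Fix a positive integer $q$. For all large $R$ there are $\gg R^{2d}$ pairs $(u,v) \in \fo_k^2$ which define distinct points of $\bP^1(k)$ and satisfy
\[
(u,v) \equiv (1,0) \pmod q, \qquad \|u\|, \|v\| \leq R, \qquad \sH(u:v) \gg R^d.
\]
The implied constants depend only on $k$ and $q$.
\end{lemm}

\begin{proof}
Consider the pairs in this congruence class for which all $|\sigma(u)|$ and $|\sigma(v)|$ lie in $[R/2, R]$. There are at least $\delta R^{2d}$ of them, where $\delta > 0$ is independent of $R$.

A non-zero element $u$ of an ideal $\fa$ has $\|u\| \geq (\rN\fa)^{1/d}$. Packing balls of half this radius shows that $\fa$ has at most $(3R)^d/\rN\fa$ non-zero elements with $\|u\| \leq R$. Choose an integer $J$ such that $3^{2d} \sum_{\rN\fa > J} (\rN\fa)^{-2} \leq \delta/2$. Then at least $\delta R^{2d}/2$ of our pairs generate an ideal of norm at most $J$, and these have $\sH(u:v) \geq (R/2)^d/J$.

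If $(u,v)$ and $(\lambda u, \lambda v)$ are two such pairs, then $\|\lambda\| \leq 2$. Moreover $J!\,\lambda \in \fo_k$, because $J!$ lies in the ideal generated by $u$ and $v$. So $\lambda$ belongs to a finite set independent of $R$, and each point of $\bP^1(k)$ occurs a bounded number of times.
\end{proof}

\subsection{Thin sets}

\begin{defi}
Let $X$ be a geometrically integral variety over $k$. A subset of $X(k)$ has type I if it is not Zariski dense. It has type II if it lies in $f(Y(k))$, where $Y$ is geometrically integral and $f : Y \to X$ is dominant and generically finite of degree at least $2$. A thin set is a finite union of sets of these two types.
\end{defi}

Thin sets are preserved by birational maps. The following consequence of the Lang--Weil estimates is due to Serre; see also \cite[Section 3.2]{BL19}.

\begin{theo}[{\cite[Section 3.6, Theorem 3.6.2]{Serre08}}] \label{theo:serre}
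Let $Z \subset \bP^n(k)$ have type I or type II. There are a finite extension $k'/k$ and a constant $\gamma < 1$ such that, for all but finitely many primes $\fp$ of $k$ which split completely in $k'$, the reduction of $Z$ modulo $\fp$ has at most $\gamma (\rN\fp)^n$ elements.
\end{theo}

It follows as in \cite[Theorem 3.5.3]{Serre08} that a thin set omits a congruence class. We will want the primes in the modulus to have comparable size.

\begin{lemm} \label{lemm:omit}
Let $Z \subset \bA^3(k)$ be thin and let $g \in \bZ[x,y]$ be non-zero. For every large $L$ there are a product $m > 1$ of distinct primes in $[L, 3L/2]$ and integers $a,b,c$ such that $g(a,b)$ is prime to $m$ and no point of $Z$ is congruent to $(a,b,c)$ modulo $m$.
\end{lemm}

\begin{proof}
Cover $Z$ by subsets $Z_1, \dots, Z_r$ of $\bP^3(k)$ of type I or II, with $r \geq 1$. Let $K/\bQ$ be a finite Galois extension containing the fields attached to them by Theorem~\ref{theo:serre}. By Chebotarev's theorem, the number of primes in $[L,3L/2]$ which split completely in $K$ tends to infinity with $L$. Choose $r$ distinct such primes $\ell_j$, and choose a prime $\fp_j$ of $k$ above each. Its residue field is $\bF_{\ell_j}$.

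The reduction of $Z_j$ modulo $\fp_j$ misses $\gg \ell_j^3$ points of $\bA^3(\bF_{\ell_j})$, while $g$ vanishes at $O(\ell_j^2)$ points. So for large $L$ it misses a point at which $g$ is non-zero. Take $(a,b,c) \in \bZ^3$ reducing to this point modulo $\ell_j$ for every $j$, and take $m = \ell_1 \cdots \ell_r$.
\end{proof}

\section{Construction of the surface $S$} \label{sect:surface}

In this section we work over $\bQ$. We will construct:
\begin{enumerate}
\item a rational elliptic surface $S_0$ with an automorphism $\tau$ whose periods modulo $\ell$ at general points have only prime factors less than $2\ell/3$; and
\item a one-point blow-up $S$ of $S_0$ with a sequence of $(-1)$-curves $C_n$ whose rational points reach the classes $(a,b)$ modulo $m$ of Lemma~\ref{lemm:omit}.
\end{enumerate}

\subsection{Constructing an elliptic surface}

Set
\[
F = (x-y)^2 - 1, \qquad G = (xy-2)(xy-12).
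\]
These define curves of bidegree $(2,2)$ on $\bP^1 \times \bP^1$ with no common component. Both contain the eight points
\begin{equation} \label{eq:basepoints}
\pm(1,2), \quad \pm(2,1), \quad \pm(3,4), \quad \pm(4,3).
\end{equation}
As their intersection number is $8$, they meet transversally at these points and nowhere else. The blow-up of the points \eqref{eq:basepoints} is therefore the surface
\[
S_0 = \{ F(x,y) = t\,G(x,y) \} \subset \bP^1 \times \bP^1 \times \bP^1
\]
of tridegree $(2,2,1)$. For $n \in \bZ$ let $P_n \in S_0(\bQ)$ be the point $(x,y,t) = (n,n+1,0)$.

\begin{lemm} \label{lemm:tau}
The formula
\[
\tau(x,y,t) = \left( y, \ \frac{2y(1-7t)}{1-ty^2} - x, \ t \right)
\]
defines an automorphism of $S_0$, and $\tau(P_n) = P_{n+1}$ for all $n$.
\end{lemm}

\begin{proof}
We first check that the degree two map $(y,t) : S_0 \to \bP^1 \times \bP^1$ is finite. If not, some line $y = c$ lies in a member of the pencil spanned by $F$ and $G$. This member is not $F = 0$, so the line meets $F = 0$ only in base points. For $c \neq \infty$ this gives two base points $(c \pm 1, c)$ with the same $y$-coordinate, and for $c = \infty$ it gives the base point $(\infty,\infty)$. Both contradict \eqref{eq:basepoints}.

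Since $S_0$ is normal, the involution of this finite double cover is an automorphism. It exchanges the two roots $x$ of
\[
F - tG = (1-ty^2)x^2 - 2y(1-7t)x + (y^2 - 1 - 24t).
\]
Following it by the symmetry $x \leftrightarrow y$ of $S_0$ gives $\tau$. For $t = 0$ the formula reads $(x,y) \mapsto (y, 2y-x)$, which proves the last claim.
\end{proof}

The equation of $S_0$ defines a projective model over $\bZ$. After inverting finitely many primes, $\tau$ extends to an automorphism of this model preserving $t$. Thus for every large prime $\ell$ it permutes $S_0(\bF_\ell)$ and commutes with the reduction map $S_0(\bQ) \to S_0(\bF_\ell)$. Over $\bQ$ or $\bF_\ell$, we identify a pair $(a,b)$ such that $G(a,b) \neq 0$ with the point $(a,b,F(a,b)/G(a,b))$ of $S_0$.

\begin{lemm} \label{lemm:period}
There is a non-zero multiple $g \in \bZ[x,y]$ of $FG$ with the following property. If $\ell$ is a large prime and $(a,b) \in \bF_\ell^2$ satisfies $g(a,b) \neq 0$, then every prime factor of the period of $(a,b)$ under $\tau$ is less than $2\ell/3$.
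\end{lemm}

\begin{proof}
By generic smoothness there is a non-zero $\Delta \in \bZ[t]$ such that the family of curves $F = tG$ is smooth over $\bZ[t,1/\Delta]$. Set $g = F G^{1+\deg \Delta} \Delta(F/G)$. If $g(a,b) \neq 0$, then the fiber $E$ of $t$ through $(a,b)$ is a smooth curve of bidegree $(2,2)$ over $\bF_\ell$. It has genus one, it has a rational point, and it is preserved by $\tau$.

Every monomial $x^iy^j$ in the equation of $E$ has $i+j$ even, so $E$ is stable under $(x,y) \mapsto (-x,-y)$. The fixed points of this involution on $\bP^1 \times \bP^1$ are the four points of $\{0,\infty\}^2$. In the standard affine chart centered at any one of them, the equation of $E$ again has only terms of even degree. Since $E$ is smooth, it cannot pass through the center. Hence the involution acts freely on $E$, and $\#E(\bF_\ell)$ is even.

An automorphism of $E$ is the composition of a translation and an automorphism fixing the origin. So the automorphism group of the curve $E$ over $\bF_\ell$ has order dividing $24 \cdot \#E(\bF_\ell)$ \cite[Theorem III.10.1]{Silverman09}, and the period divides this number too. By Hasse's bound \cite[Theorem V.1.1]{Silverman09}, any prime factor of the period other than $2$ and $3$ is at most
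\[
\tfrac12 \#E(\bF_\ell) \leq \tfrac12 (\sqrt{\ell}+1)^2,
\]
which is less than $2\ell/3$ for large $\ell$.
\end{proof}

\subsection{Constructing the $(-1)$-curves}

Let $S$ be the blow-up of $S_0$ at $P_0$. The set $U = \{FG \neq 0\} \subset \bA^2$ contains none of the nine points that we have blown up, so we regard it as an open subset of both $S_0$ and $S$.

For $n \geq 5$ the line $x = n$ avoids the points \eqref{eq:basepoints}. It therefore defines a curve $D_n \cong \bP^1$ on $S_0$ with $D_n^2 = 0$, and $D_n$ contains $P_n$. By Lemma~\ref{lemm:tau}, $\tau^{-n}(D_n)$ contains $P_0$. Let $C_n \subset S$ be the strict transform of $\tau^{-n}(D_n)$. Then
\[
C_n \cong \bP^1_{\bQ}, \qquad C_n^2 = K_S \cdot C_n = -1.
\]

\begin{prop} \label{prop:curves}
Let $g$ be as in Lemma~\ref{lemm:period}, let $L$ be large, and let $m > 1$ be a product of distinct primes in $[L,3L/2]$. Suppose $a,b \in \bZ$ and $g(a,b)$ is prime to $m$. Then for some $n \geq 5$ there is a point $Q \in (C_n \cap U)(\bQ)$ with $Q \equiv (a,b) \pmod m$.
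\end{prop}

\begin{proof}
Let $M$ be the product, over the primes $\ell \mid m$, of the periods of $(a,b)$ modulo $\ell$. By Lemma~\ref{lemm:period} every prime factor of $M$ is less than $L$, so $M$ is prime to $m$. Choose $n \geq 5$ with
\[
n \equiv a \pmod m, \qquad n \equiv 0 \pmod M.
\]
The point $(n,b) \in D_n(\bQ)$ reduces to $(a,b)$ modulo each $\ell \mid m$, and $\tau^{-n}$ fixes this reduction. Hence $Q = \tau^{-n}(n,b)$ also reduces to $(a,b)$ modulo each $\ell \mid m$. Since $FG$ does not vanish at these reductions, $Q$ lies in $U$, where $\tau^{-n}(D_n)$ coincides with $C_n$.
\end{proof}

\begin{rema}
The ninth point cannot be dropped. The $(-1)$-curves on $S_0$ are sections of the elliptic fibration, and the Mordell--Weil group is finitely generated. Their rational points thus form a thin set, coming from the fiberwise maps $P \mapsto 2P + s$ as $s$ runs over representatives of the sections modulo $2$. The curves $C_n$ are bisections.
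\end{rema}

\section{Construction of the threefold $X$}

We now follow \cite[Section 5.1]{LST22} and \cite[Section 4]{LT26}. Embed $S$ in $\bP^N_{\bQ}$ by a very ample divisor $H$ such that $H - 2K_S$ is effective, and let
\[
\pi : X = \bP_S(\cO_S \oplus \cO_S(-H)) \to S.
\]
This is a smooth projective rational threefold over $\bQ$, and we use the same letter for its base change to $k$. It is the blow-up of the vertex of the cone
\[
\{ (s_0 : \dots : s_N : w) \mid (s_0 : \dots : s_N) \in S \} \cup \{(0 : \dots : 0 : 1)\} \subset \bP^{N+1}.
\]
The exceptional divisor $\xi$ represents $\cO_{X/S}(1)$, and the hyperplane class pulls back to the big divisor $A = \xi + \pi^*H$. The canonical bundle formula gives
\begin{equation} \label{eq:canonical}
-K_X = 2\xi + \pi^*(H - K_S) = 2A - \pi^*(H + K_S).
\end{equation}
In particular $-2K_X = A + 3\xi + \pi^*(H - 2K_S)$ is big. Being rational, $X$ is then almost Fano.

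We identify $X \setminus \xi$ with the complement of the vertex in the cone. This is the total space of a line bundle on $S$, which is trivial over the open subset $U$ of $\bA^2$. Fixing a trivialization over $\bQ$, we identify $V = \pi^{-1}(U) \setminus \xi$ with $U \times \bA^1 \subset \bA^3$.

\subsection{Counting points}

We first count the points in a congruence class on the surface above a single curve $C_n$. The exponent is the one computed in \cite{LT26}.

\begin{lemm} \label{lemm:count}
Let $P' \in V(\bQ)$ be a point with $\pi(P') \in C_n$, let $e = H \cdot C_n$, and let $m > 1$ be an integer. Then for all large $B$ we have
\[
\#\{\, P \in V(k) \mid P \equiv P' \ (\mathrm{mod}\ m), \ \sH_{-K_X}(P) \leq B \,\} \gg B^{\frac{e+2}{e+1}}.
\]
\end{lemm}

\begin{proof}
Choose an isomorphism $\bP^1_{\bQ} \to C_n$ sending $(1:0)$ to $\pi(P')$. It is given by binary forms $\phi_0, \dots, \phi_N$ of degree $e \geq 1$ with no common zero. Define a morphism $\Phi : (\bA^2 \setminus \{0\}) \times \bA^1 \to X \setminus \xi$ by
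\[
\Phi(u,v,w) = (\phi_0(u,v) : \dots : \phi_N(u,v) : w).
\]
Then $P' = \Phi(1,0,w_0)$ for some $w_0 \in \bQ$. After scaling the $\phi_i$ and $w_0$ by a common integer, we may assume that $\phi_i \in \bZ[u,v]$ and $w_0 \in \bZ$. Since $\Phi$ is $\fp$-adically continuous for each $\fp \mid m$, there is a power $q$ of $m$ such that $\Phi(u,v,w)$ lies in $V(k)$ and is congruent to $P'$ modulo $m$ whenever $(u,v,w) \equiv (1,0,w_0) \pmod q$.

Let $R$ be large. Let $(u,v)$ run over the $\gg R^{2d}$ pairs of Lemma~\ref{lemm:pairs}, and let $w$ run over the $\gg R^{de}$ elements of $\fo_k$ with $w \equiv w_0 \pmod q$ and $\|w\| \leq R^e$. Different pairs give different fibers of $\pi$, and different values of $w$ give different points in a fiber. We thus obtain $\gg R^{d(e+2)}$ distinct points $P = \Phi(u,v,w)$, all congruent to $P'$. By \eqref{eq:canonical} and the equality $(H+K_S) \cdot C_n = e-1$, they satisfy
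\[
\sH_{-K_X}(P) \ll \frac{\sH(\phi_0(u,v) : \dots : \phi_N(u,v) : w)^2}{\sH(u:v)^{e-1}} \ll \frac{R^{2de}}{R^{d(e-1)}} = R^{d(e+1)}.
\]
The implied constants do not depend on $R$, so the lemma follows on taking $R^{d(e+1)}$ to be a small constant multiple of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $Z \subset X(k)$ be thin. Then $Z \cap V(k)$ is a thin subset of $\bA^3(k)$. Apply Lemma~\ref{lemm:omit} to this set, with $g$ as in Lemma~\ref{lemm:period} and with $L$ large enough for Proposition~\ref{prop:curves}. We obtain a class $(a,b,c)$ modulo $m$ which contains no point of $Z \cap V(k)$. Proposition~\ref{prop:curves} provides $n$ and $Q \in (C_n \cap U)(\bQ)$ with $Q \equiv (a,b) \pmod m$.

Set $P' = (Q,c) \in V(\bQ)$. Every point counted in Lemma~\ref{lemm:count} is congruent to $(a,b,c)$ modulo $m$, and so lies outside $Z$. This proves the theorem with $\epsilon = 1/(H \cdot C_n + 1)$.
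\end{proof}

\end{document}
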